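# The Stokes problem with Navier slip boundary condition: A necessary and sufficient condition on the unit normal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary Stokes system with slip boundary condition in a bounded Lipschitz domain of $\mathbb R^n$ whose unit normal $\nu$ has vanishing mean oscillation. Given $s>2$, we prove well-posedness in $W^1_r\times L^r$ for $s'\le r\le s$ whenever $\nu$ is a multiplier of the trace space $W^{1-1/s}_s$. Neither the multiplier norm nor the Lipschitz constant has to be small. We also prove the converse, in every dimension, under a nondegeneracy assumption which holds for $C^{1,\alpha}$ domains with $\alpha>1/s$. This threshold for $\alpha$ is sharp. In particular, for $s>n$ the regularity $W^{2-1/s}_s$ assumed by Antil, Nochetto and Sodré is necessary among such domains.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain with boundary $\Gamma$ and exterior unit normal $\nu$. For $1<r<\infty$ we write $\nu\in\mathcal M_r$ if multiplication by $\nu$ preserves $W^{1-1/r}_r(\Gamma)$. By the closed graph theorem, this means that

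$$[\varphi\nu]_r\le K[\varphi]_r+K'\|\varphi\|_{L^r(\Gamma)},\qquad [\varphi]_r^r:=\int_\Gamma\int_\Gamma\frac{|\varphi(x)-\varphi(y)|^r}{|x-y|^{n+r-2}},\tag{1.1}$$

for some $K,K'$. We write $\nu\in\mathcal M_r(K)$ to record the first constant. Our purpose is to show that this condition governs the solvability of

$$\begin{aligned}-\operatorname{div}\sigma(u,p)&=f,& \operatorname{div}u&=g&&\text{in }\Omega,\\ u\cdot\nu&=\phi,& \beta Tu+T\sigma(u,p)\nu&=\psi&&\text{on }\Gamma.\end{aligned}\tag{1.2}$$

Here $\sigma(u,p)=2Du-pI$, $Du=\frac12(\nabla u+\nabla u^\top)$, $T=I-\nu\otimes\nu$, and $\beta\ge0$ is the friction coefficient. We take $\phi=0$ and $\beta=0$ until §8.

The $L^r$ theory of (1.2) on regular domains, down to the class $C^{1,1}$, is developed in [1, 4]. Antil, Nochetto and Sodré [5] proved well-posedness for $s'\le r\le s$ on domains of class $W^{2-1/s}_s$, $s>n$. They suggested, without proof, that this regularity is nearly minimal. A small Lipschitz constant alone does not suffice, as the examples of Mácha and Schwarzacher [14] show.

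The closest result known to us is due to Breit and Schwarzacher [6], who use the multiplier theory of Maz'ya and Shaposhnikova [16] for $n=2,3$. For $W^1_s$ estimates they assume the class $W^{2-1/s}_s$ if $s>n$. If $s\le n$, they require the gradients of the charts to have *sufficiently small* multiplier norm in $W^{1-1/s}_s$, which also makes the Lipschitz constant small. They give a sharpness argument in the plane, based on a stream function and a conformal map. They write the tangential condition with $\nabla u$ in place of $2Du$, and they also obtain higher order estimates, which we do not consider.

We remove the smallness of the multiplier norm and of the Lipschitz constant, and we prove a converse for all $n\ge2$ and $s>2$.

We use the variational setting of [5]. Let $V_r:=\{v\in W^1_r(\Omega)^n:v\cdot\nu=0\text{ on }\Gamma\}$, let $Z$ be the space of rigid motions tangent to $\Gamma$, and let $L^r_0(\Omega)$ consist of the functions with zero mean. Set

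$$X_r:=\Big\{v\in V_r:\int_\Omega v\cdot z=0\ \ \forall z\in Z\Big\}\times L^r_0(\Omega),$$

$$\mathcal S(u,p)(v,q):=\int_\Omega 2Du:Dv-p\operatorname{div}v+q\operatorname{div}u .$$

We call the problem *well-posed for the exponent $r$* if $\mathcal S:X_r\to X_{r'}^*$ is an isomorphism. Finally, with $\Gamma(y,\rho):=\Gamma\cap B(y,\rho)$ and $\operatorname{avg}$ denoting the mean value, let

$$\operatorname{osc}(\nu):=\limsup_{\rho\to0}\ \sup_{y\in\Gamma}\ \operatorname{avg}_{\Gamma(y,\rho)}\big|\nu-\operatorname{avg}_{\Gamma(y,\rho)}\nu\big| .$$

Conditions on this quantity are familiar from the Dirichlet problem [15]. It vanishes exactly when $\nu\in VMO$, and in particular for $C^1$ domains.

**Theorem 1.1 (sufficiency).** *Let $2<s<\infty$ and let $L,K>0$ be arbitrary. There is $\delta=\delta(n,s,L,K)>0$ with the following property. If $\Omega$ has Lipschitz constant $L$, $\nu\in\mathcal M_s(K)$ and $\operatorname{osc}(\nu)<\delta$, then the problem is well-posed for every $r\in[s',s]$.*

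**Theorem 1.2 (characterization).** *Let $2<s<\infty$ and $\operatorname{osc}(\nu)=0$. Assume that $\nu\in\mathcal M_t$ for some $t\in(s',s]$. Then the following are equivalent:*

1. *the problem is well-posed for $r=s$;*
2. *the problem is well-posed for every $r\in[s',s]$;*
3. *$\nu\in\mathcal M_s$.*

Theorem 1.2 concerns the homogeneous condition $u\cdot\nu=0$, whose formulation makes sense on every Lipschitz domain. The assumption $\nu\in\mathcal M_t$ excludes boundaries so rough that slip degenerates into no-slip. Part (iv) below shows that it cannot be dropped.

**Corollary 1.3 (Sobolev and Hölder domains).** *Let $2<s<\infty$.*

(i) *If $s\ge n$, then $\nu\in\mathcal M_s$ implies well-posedness for $s'\le r\le s$ on every Lipschitz domain.*

(ii) *If $n\ge3$ and $\Omega$ is Lipschitz and of class $W^{2-1/n}_n$, the problem is well-posed for $n'<r<n$.*

(iii) *If $\Omega$ is of class $C^{1,\alpha}$ with $\alpha>1/s$, the problem is well-posed for $r=s$ if and only if $\nu\in\mathcal M_s$. For $s>n$, this holds if and only if $\Omega$ is of class $W^{2-1/s}_s$.*

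(iv) *For each $\alpha\in(0,1)$ there is a $C^{1,\alpha}$ domain, independent of $s$, on which $\nu\in\mathcal M_s$ exactly when $\alpha>1-1/s$, and on which well-posedness for $r=s$ fails exactly when $1/s<\alpha\le1-1/s$. For $\alpha=1/2$ it fails for every $r\ne2$.*

We do not know whether the assumption on $\operatorname{osc}(\nu)$ in Theorem 1.1 can be removed when $2<s<n$.

If one flattens $\Gamma$, as in [5, 6], the derivatives of the normal produce an error of the size of the multiplier norm, and this error need not be compact. We therefore work on $\Omega$ itself. We represent the normal traction by one harmonic function $h$ and show that, after a correction with zero trace, $\nabla u$ equals $N\otimes\nabla h$ up to the data and small errors. Here $N$ extends $-\nu$. The term $N\otimes\nabla h$ does not change the *length* of a tangential field, so (1.1) can be applied to this length whatever the size of $K$.

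After fixing notation, we proceed as follows.

- **§3** recalls the case $r=2$ and duality.
- **§4** constructs $N$ and derives its multiplier bounds.
- **§5** gives $L^r$ estimates for three problems without the slip constraint.
- **§6** proves Theorem 1.1.
- **§7** proves Theorem 1.2 and Corollary 1.3.
- **§8** treats $\phi\ne0$ and $\beta\ne0$.

## 2. Notation

We write $x=(x',x_n)$, $(\nabla v)_{ij}=\partial_jv_i$ and $\|\cdot\|_m=\|\cdot\|_{L^m(\Omega)}$. Functions with zero trace form the space $\mathring W^1_m$. We set $d(x)=\operatorname{dist}(x,\Gamma)$ and $\Omega_\tau=\{x\in\Omega:d(x)<\tau\}$.

The domain has Lipschitz constant $L$ if there is $R_0>0$ such that, after a rigid motion taking any given point of $\Gamma$ to $0$, it coincides in $B(0,R_0)$ with $\{x_n>\omega(x')\}$ for an $L$-Lipschitz function $\omega$. In such a chart we put

$$\ell(x):=x_n-\omega(x'),\qquad Q_R:=\{|x'|<R,\ \omega(x')<x_n<(1+L)R\}.$$

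We only use $R$ so small that $d\le\ell\le C(L)d$ in $Q_R$.

**Standing assumptions.** In §§2, 4, 5 and 6 we fix $2<s<\infty$ and $t\in(s',s]$, and assume that $\Omega$ has Lipschitz constant $L$ and $\nu\in\mathcal M_t(K)$. Given $\epsilon\in(0,1)$, we assume $\operatorname{osc}(\nu)<\delta$, where $\delta$ is small depending on $\epsilon,n,s,t,L,K$.

Constants $C$ depend only on $n,s,t,L,K$. Constants $C_*$ may also depend on $\Omega$ and $\epsilon$. Neither depends on the exponents $m\in[s',s]$ and $r\in[2,s]$.

The trace, Hardy and extension theorems, applied in charts with bounded overlap, give for $w\in W^1_m(\Omega)$

$$[w]_m\le C\|\nabla w\|_m+C_*\|w\|_m,\tag{2.1}$$

$$\|w/d\|_m\le C\|\nabla w\|_m+C_*\|w\|_m\quad\text{if }w\in\mathring W^1_m,\tag{2.2}$$

$$\|\nabla\tilde w\|_{L^m(\mathbb R^n)}\le C\|\nabla w\|_m+C_*\|w\|_m,\qquad\|\tilde w\|_{L^m(\mathbb R^n)}\le C_*\|w\|_m,\tag{2.3}$$

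where $\tilde w$ is an extension by local reflections. Lower order terms are handled by interpolation: for each constant $C_*$ there is another one, $C_*'$, such that

$$C_*\|w\|_{L^m(\Gamma)}\le\epsilon\|\nabla w\|_m+C_*'\|w\|_m,\qquad C_*\|w\|_r\le\epsilon\|\nabla w\|_r+C_*'\|w\|_2 .\tag{2.4}$$

We also use Hardy's inequality on vertical lines. For $f$ extended by zero above $Q_R$, it reads

$$\Big\|\int_{x_n}^\infty|f(x',y_n)|\,dy_n\Big\|_{L^m(Q_R)}\le m\,\|\ell f\|_{L^m(Q_R)}.\tag{2.5}$$

## 3. The Hilbert Space Case

**Proposition 3.1 (well-posedness for $r=2$ [5, §3]).** *On every bounded Lipschitz domain, $\mathcal S:X_2\to X_2^*$ is an isomorphism.*

It follows that $\mathcal S$ is injective on $X_r$ for $r\ge2$. Since

$$\mathcal S(u,p)(v,q)=\mathcal S(v,-q)(u,-p),\tag{3.1}$$

well-posedness for $r$ is equivalent to well-posedness for $r'$.

For $u\in V_r$, the functional $\mathcal S(u,p)$ vanishes on $Z\times\mathbb R$. Its norms on $X_{r'}$ and on $V_{r'}\times L^{r'}$ are therefore comparable, uniformly in $r\in[2,s]$.

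## 4. Extension of the Unit Normal

Let $\{\theta_Q\}$ be a smooth Whitney partition of unity in $\Omega$, and let $y_Q\in\Gamma$ be a point nearest to the cube $Q$. The Whitney extension is

$$\mathcal E\varphi(x):=\sum_Q\theta_Q(x)\operatorname{avg}_{\Gamma(y_Q,\operatorname{diam}Q)}\varphi=\int_\Gamma k(x,y)\varphi(y)\,dy .$$

The kernel $k(x,\cdot)\ge0$ has integral one. It is supported in $\Gamma_x:=\Gamma(\hat x,c_0d(x))$, where $\hat x\in\Gamma$ is nearest to $x$ and $c_0=c_0(n)\ge2$. For small $\tau$ we have $k+d|\nabla_xk|\le Cd^{1-n}$ in $\Omega_\tau$, and Fubini's theorem gives

$$\int_{\Omega_\tau}d(x)^{-m}\operatorname{avg}_{y,z\in\Gamma_x}|\varphi(y)-\varphi(z)|^m\,dx\le C[\varphi]_m^m.\tag{4.1}$$

As is well known, $\mathcal E$ is a right inverse of the trace, with $\|\nabla\mathcal E\varphi\|_m\le C[\varphi]_m+C_*\|\varphi\|_{L^m(\Gamma)}$ and $\|\mathcal E\varphi\|_m\le C_*\|\varphi\|_{L^m(\Gamma)}$.

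For $w\in W^1_m(\Omega)$ define
$$\mathcal Hw(x):=d(x)^{-1}\operatorname{avg}_{y\in\Gamma_x}|w(x)-w(y)|.$$
Inserting $\mathcal Ew(x)$, and applying (2.2) to $w-\mathcal Ew$ and (4.1) to the remainder, we obtain from (2.1) and (2.4)

$$\|\mathcal Hw\|_{L^m(\Omega_\tau)}\le C\|\nabla w\|_m+C_*\|w\|_m.\tag{4.2}$$

Fix a smooth function $0\le\chi\le1$ which vanishes near $0$ and equals $1$ on $[\frac12,\infty)$, and set

$$N_0:=-\mathcal E\nu,\qquad N:=\chi(|N_0|)\,N_0/|N_0| .$$

Then $N$ is smooth in $\Omega$, $|N|\le1$ and $|\nabla N|\le C|\nabla N_0|$. Taking $\varphi=1$ in (1.1) shows that $N\in W^1_t$, with trace $-\nu$. Note that $N$ does not depend on $\epsilon$.

**Lemma 4.1 (flatness).** *For all sufficiently small $\rho$, and in every chart, there is $\xi\in\mathbb R^{n-1}$ such that*

$$|\omega(x')-\xi\cdot x'|\le C\delta^{1/n}\rho\qquad\text{for }|x'|\le\rho.\tag{4.3}$$

*Moreover, there is $\tau>0$ such that, a.e. in $\Omega_\tau$,*

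$$|N_0|\ge\tfrac12,\qquad|N|=1,\qquad d|\nabla N|+|N-\nabla d|\le\vartheta:=C\delta^{1/(2n)}\le\epsilon.\tag{4.4}$$

*Proof.* The map $\nabla\omega\mapsto\nu=(\nabla\omega,-1)/\sqrt{1+|\nabla\omega|^2}$ is bi-Lipschitz for $|\nabla\omega|\le L$. If $\xi$ is the mean of $\nabla\omega$ over $\{|x'|<\rho\}$, then $\operatorname{avg}|\nabla\omega-\xi|\le C\delta$. Hence $\operatorname{avg}|\nabla\omega-\xi|^n\le C\delta$, and Morrey's inequality in $\mathbb R^{n-1}$ gives (4.3).

Now take $\hat x=0$, $\rho=c_0d(x)$ and $e=(-\xi,1)/\sqrt{1+|\xi|^2}$. Since $\operatorname{avg}_{\Gamma_x}|\nu+e|\le C\delta$, we have
$$|N_0(x)-e|+d(x)|\nabla N_0(x)|\le C\delta .$$
The point $x-d(x)e$ lies in $\overline\Omega$, so (4.3) yields $(x-d(x)e)\cdot e\ge-C\delta^{1/n}d(x)$. Where $d$ is differentiable, $\nabla d(x)=x/d(x)$. Thus $\nabla d\cdot e\ge1-C\delta^{1/n}$, and so $|\nabla d-e|\le C\delta^{1/(2n)}$. This gives (4.4). ∎

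The next lemma does not use (1.1).

**Lemma 4.2 (tangential fields).** *If $u\in V_m$, then $u\cdot N\in\mathring W^1_m$ and*

$$\|(u\cdot N)/d\|_m+\|(\nabla N)^\top u\|_m\le C\|\nabla u\|_m+C_*\|u\|_m .$$

*Proof.* For a.e. $y\in\Gamma$ we have $u(x)\cdot\nu(y)=(u(x)-u(y))\cdot\nu(y)$. Therefore $|u\cdot N_0|/d+|u\cdot\partial_jN_0|\le C\mathcal Hu$ in $\Omega_\tau$. There $\partial_jN=|N_0|^{-1}(I-N\otimes N)\partial_jN_0$, so the same bound holds for $N$.

The estimate follows from (4.2), since $1/d$ and $\nabla N$ are bounded outside $\Omega_\tau$. It shows that $u\cdot N\in W^1_m$, and $(u\cdot N)/d\in L^m$ forces the trace to vanish. ∎

We need the Fefferman–Phong inequality in the form proved in [9]. Let $1<m<\bar m\le n$, and let $P\ge0$ satisfy $\rho\,(\operatorname{avg}_BP^{\bar m})^{1/\bar m}\le A$ for every ball $B$, where $\rho$ is its radius. Then

$$\|Pw\|_{L^m(\mathbb R^n)}\le C(n,m,\bar m)\,A\,\|\nabla w\|_{L^m(\mathbb R^n)}\qquad\forall w\in W^1_m(\mathbb R^n).\tag{4.5}$$

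**Lemma 4.3 (multiplier bounds).** *For $m=s'$ and all $w\in W^1_m$,*

$$\|w\nabla N\|_m\le\epsilon\|\nabla w\|_m+C_*\|w\|_m.\tag{4.6}$$

*If $t=s$, then (4.6) holds for $s'\le m\le2$, and*

$$\|w\nabla N\|_m\le C\|\nabla w\|_m+C_*\|w\|_m\qquad\text{for }s'\le m\le s.\tag{4.7}$$

*In all these cases $wN\in W^1_m$ has trace $-w\nu$.*

*Proof.* We proceed in three steps.

$\boxed1$ Writing $w(x)\nu(y)=(w(x)-w(y))\nu(y)+w(y)\nu(y)$, we find
$$|w\nabla N_0|\le C\mathcal Hw+|\nabla\mathcal E(w\nu)|\qquad\text{in }\Omega_\tau.$$
By (4.2), (1.1), (2.1) and (2.4), the inequality in (4.7) holds for $m=t$. Testing it with cutoff functions gives $\rho_1>0$ such that $\|\nabla N\|_{L^t(B\cap\Omega)}\le C\rho^{n/t-1}$ for all balls $B$ of radius $\rho\le\rho_1$.

$\boxed2$ Let $\bar m$ be the midpoint of $(s',\min\{t,2\})$, and let $P=|\nabla N|\mathbf 1_{\Omega_{\tau'}}$ with $\tau'\le\tau$. After decreasing $\rho_1$, we have $|B\cap\Omega_{\theta\rho}|\le C\theta|B|$ for $\rho\le\rho_1$ and $0<\theta<1$. We use Hölder's inequality on this strip and (4.4) outside it:

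$$\rho\,(\operatorname{avg}_BP^{\bar m})^{1/\bar m}\le C\theta^{1/\bar m-1/t}+\vartheta/\theta .$$

With $\theta=\vartheta^{1/2}$, the right side tends to zero with $\delta$. For $\rho>\rho_1$, the left side is at most $C\rho_1^{1-n/\bar m}\|P\|_{\bar m}$, which tends to zero with $\tau'$. Now (4.5) and (2.3) give (4.6) for $m=s'$. In fact, $\epsilon$ can be replaced by any prescribed $\epsilon_1>0$ if $\delta$ is small enough.

$\boxed3$ Let $t=s$. For $\mu$ large, the operator $f\mapsto|\nabla N|\,(\mu^2-\Delta)^{-1/2}f$ from $L^m(\mathbb R^n)$ to $L^m(\Omega)$ has norm at most $C\epsilon_1$ for $m=s'$, and at most $C$ for $m=s$. By the Riesz–Thorin theorem, its norm is at most $C$ for $s'\le m\le s$, and at most $C\epsilon_1^{1/2}$ for $s'\le m\le2$.

Mikhlin's theorem gives $\|(\mu^2-\Delta)^{1/2}\tilde w\|_{L^m}\le C(\|\nabla\tilde w\|_{L^m}+\mu\|\tilde w\|_{L^m})$. With (2.3), this proves (4.6) and (4.7). The trace identity holds for smooth $w$ and extends by density. ∎

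The field $N\otimes\nabla h$ is not a gradient, but it is close to one.

**Lemma 4.4 (approximate potentials).** (i) *Let $b\in C^\infty(Q_R)$ satisfy $|b|\le1$ and $d|\nabla b|\le\theta$. Let $h\in W^1_r(\Omega)$ vanish outside $Q_{R'}$, where $R'<R$. Then*
$$J_bh(x):=-\int_{x_n}^\infty(b\,\partial_nh)(x',y_n)\,dy_n ,$$
*extended by zero, belongs to $W^1_r(\Omega)$ and vanishes outside $Q_{R'}$. It satisfies*
$$\|J_bh\|_r\le CR\|\nabla h\|_r,\qquad\|\nabla J_bh-b\nabla h\|_r\le C\theta\|\nabla h\|_r .$$

(ii) *For every $h\in W^1_r(\Omega)$ there is $y\in W^1_r(\Omega)^n$ such that*
$$\|\nabla y-N\otimes\nabla h\|_r\le C\epsilon\|\nabla h\|_r+C_*\|h\|_r,\qquad\|y\|_{W^1_2}\le C_*\|h\|_{W^1_2}.$$

*Proof.* (i) By density we may take $h$ smooth. Then $\partial_nJ_bh=b\,\partial_nh$. For $j<n$, an integration by parts gives
$$\partial_jJ_bh-b\,\partial_jh=\int_{x_n}^\infty(\partial_nb\,\partial_jh-\partial_jb\,\partial_nh)\,dy_n .$$
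Both estimates follow from (2.5).

(ii) Take a finite partition of unity $\{\zeta_i\}_{i\ge0}$ on $\overline\Omega$. We choose $\zeta_0\in C_c^\infty(\Omega)$, and the other $\zeta_i$ subordinate to boundary cylinders in $\Omega_\tau$ whose overlap is bounded by $C$. Set $y=\zeta_0hN+\sum_{i\ge1}J_N(\zeta_ih)$, and apply (i) with the exponents $r$ and $2$. ∎

We now fix $\lambda=\lambda(\Omega,\epsilon)\ge1$ so large that every constant $C_*$ in Lemmas 4.2–4.4 is at most $\epsilon\lambda$. From here on we use the norm
$$\|w\|_{1,m}:=\|\nabla w\|_m+\lambda\|w\|_m .$$

## 5. Traction, Neumann and Dirichlet Problems

Estimates of the following type are well known; see [7, 10]. We include a proof because we need the symmetric gradient and a leading constant independent of $\Omega$. The method is that of Caffarelli–Peral [8] and Byun–Wang [7], with the covering argument of Acerbi–Mingione [2]. The assumption $\nu\in\mathcal M_t$ is not needed for it.

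**Proposition 5.1 ($L^r$ estimates).** (i) *Suppose $(u,p)\in W^1_2\times L^2$ satisfies*
$$|\mathcal S(u,p)(v,q)|\le A(\|v\|_{1,r'}+\|q\|_{r'})\qquad\forall(v,q)\in W^1_2\times L^2.$$
*Then $\|\nabla u\|_r+\|p\|_r\le CA+C_*(\|\nabla u\|_2+\|p\|_2)$.*

(ii) *Let $W$ be $W^1_2(\Omega)$ or $\mathring W^1_2(\Omega)$. Suppose $h\in W$ satisfies $|\int_\Omega\nabla h\cdot\nabla\varphi|\le A\|\varphi\|_{1,r'}$ for all $\varphi\in W$. Then $\|\nabla h\|_r\le CA+C_*\|\nabla h\|_2$.*

*Proof.* We may assume $r>2$, and we begin with (i). By the Hahn–Banach theorem,
$$\mathcal S(u,p)(v,q)=\int_\Omega F:\nabla v+\lambda f\cdot v+gq,$$
where $\Phi:=|F|+|f|+|g|$ satisfies $\|\Phi\|_r\le CA$. Extend $\Phi$ and $U:=(\nabla u,p)$ by zero, and let $\Theta=8+8L$.

$\boxed1$ *Local approximation.* We claim that there is $M=M(n,L)\ge1$ with the following property. For each $\kappa>0$ there are $\gamma,\delta>0$, depending on $n,L,\kappa$, and $\rho_0>0$, depending also on $\Omega$ and $\lambda$, such that $E^2:=|U|^2+\gamma^{-2}\Phi^2$ satisfies

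$$\operatorname{avg}_{B(x,\Theta\rho)}E^2\le\mu^2\quad\Longrightarrow\quad\operatorname{avg}_{B(x,\rho)}(|U|-M\mu)_+^2\le\kappa\mu^2\tag{5.1}$$

for all $x\in\mathbb R^n$, $\mu>0$ and $\rho\le\rho_0$.

Take $\rho_0\le1/\lambda$ so small that the charts and (4.3) are available at the scales involved. Rescale to $x=0$ and $\rho=\mu=1$, and write $B_R=B(0,R)$. We treat the case in which $B_2$ meets the boundary; the interior case is simpler.

If the claim fails, there are local solutions $(u_k,p_k)$ on epigraphs $\mathcal O_k=\{x_n>\omega_k\}$ which violate the conclusion. The $U_k$ are bounded in $L^2(B_\Theta)$ and the data tend to zero in $L^2$. By (4.3), a subsequence of $\omega_k$ converges uniformly on $\{|x'|\le2\}$ to an affine function. Let $H$ be the half-space above it.

Extend $u_k$ to $B_2$ by the reflection $x_n\mapsto2\omega_k(x')-x_n$, and subtract its mean. Along a subsequence, $u_k\rightharpoonup u$ in $W^1_2(B_2)$ and $p_k\mathbf 1_{\mathcal O_k}\rightharpoonup p$ in $L^2(B_2)$. The limit solves the homogeneous Stokes system in $H\cap B_2$, with zero traction on $\partial H$. The classical estimates at a flat boundary [3] give $|(\nabla u,p)|\le M$ in $H\cap B_1$, with $M=M(n,L)$.

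To reach a contradiction, it suffices to show that $w_k=u_k-u$ and $\pi_k=p_k-p$ satisfy $\|(\nabla w_k,\pi_k)\|_{L^2(\mathcal O_k\cap B_1)}\to0$. Since $\mathbf 1_{\mathcal O_k}\to\mathbf 1_H$ a.e. in $B_2$, we have $\|\operatorname{div}w_k\|_{L^2(\mathcal O_k\cap B_2)}\to0$. For the same reason,

$$\int_{\mathcal O_k}2Dw_k:Dv_k-\pi_k\operatorname{div}v_k\to0$$

for every bounded sequence $v_k\in\mathring W^1_2(B_2)$.

Let $\zeta\in C_c^\infty(B_2)$ equal $1$ on $B_1$. Since $w_k\to0$ in $L^2$, the choice $v_k=\zeta^2w_k$ gives $\|D(\zeta w_k)\|_{L^2(\mathcal O_k)}\to0$. Korn's inequality holds on Lipschitz epigraphs with a constant $C(n,L)$ [17]. Hence $\|\nabla(\zeta w_k)\|_{L^2(\mathcal O_k)}\to0$.

Next let $\psi_k$ be the Newtonian potential with $\Delta\psi_k=\zeta\pi_k\mathbf 1_{\mathcal O_k}$. The right side tends weakly to zero in $L^2$. Thus $\nabla\psi_k$ is bounded in $W^1_2(B_2)$ and tends to zero in $L^2(B_2)$. The choice $v_k=\zeta\nabla\psi_k$ gives $\|\zeta\pi_k\|_{L^2(\mathcal O_k)}\to0$. This proves (5.1).

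$\boxed2$ *Covering.* Let $\mu>\mu_0:=|B(0,\rho_0/5)|^{-1/2}\|E\|_2$. Almost every point of $\{E>\mu\}$ is the center of a largest ball on which the mean of $E^2$ equals $\mu^2$, and its radius is less than $\rho_0/5$. Vitali's lemma selects disjoint such balls $B^i$ whose dilates $5B^i$ cover $\{E>\mu\}$ up to a null set.

We have $\frac34\mu^2|B^i|\le\int_{B^i\cap\{E>\mu/2\}}E^2$, and (5.1) applies to each $5B^i$. Therefore

$$\int_{\{|U|>2M\mu\}}|U|^2\le4\cdot5^n\kappa\mu^2\sum_i|B^i|\le C\kappa\Big(\int_{\{|U|>\mu/4\}}|U|^2+\gamma^{-2}\int_{\{\Phi>\gamma\mu/4\}}\Phi^2\Big).$$

Multiply by $(r-2)\mu^{r-3}$ and integrate over $\mu_0<\mu<\mu_1$. The finite quantity $I:=\int|U|^2\min\{|U|/(2M),\mu_1\}^{r-2}$ then satisfies

$$I\le\mu_0^{r-2}\|U\|_2^2+C\kappa(8M)^{s-2}I+C\kappa\gamma^{-r}\|\Phi\|_r^r .$$

Fix $\kappa$ so that the second term can be absorbed, and let $\mu_1\to\infty$. We obtain
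$$\|U\|_r\le C\|\Phi\|_r+C_*(\|U\|_2+\|\Phi\|_r)^{1-2/r}\|U\|_2^{2/r}.$$
Young's inequality gives (i).

$\boxed3$ *Scalar problems.* For the Neumann problem, repeat the proof without the pressure and without Korn's inequality. For the Dirichlet problem, extend $h_k$ by zero instead of reflecting it. The extension vanishes on a fixed portion of $B_\Theta$, so it is bounded in $W^1_2$. The limit $h$ vanishes outside $H$ and is harmonic in $H\cap B_2$. Testing with $\zeta^2h_k$ and $\zeta^2h$ shows that $\int\zeta^2|\nabla h_k|^2\to\int\zeta^2|\nabla h|^2$, which gives the required strong convergence. Step 2 is unchanged. ∎

## 6. The Sobolev Space Case

### 6.1. Decoupling of the normal traction

For $h$ harmonic in $\{x_n>0\}$, the pair $(h\,\mathbf e_n-x_n\nabla h,\,-2\partial_nh)$ solves the Stokes system, and both its trace and its traction are normal to the boundary. This is the classical Papkovich–Neuber solution for a normal load. We transfer it to $\Omega$, with $d$ in place of $x_n$.

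No boundary condition is imposed on $u$ in the next statement. The norm $\|\mathcal F\|$ is dual to $\|v\|_{1,r'}+\|q\|_{r'}$.

**Proposition 6.1 (decoupling).** *Let either $r=s$, or $t=s$ and $2\le r\le s$. Suppose that $(u,p)\in W^1_r\times L^r$ and $\mathcal F\in(W^1_{r'}\times L^{r'})^*$ satisfy $\mathcal S(u,p)=\mathcal F$ on $V_{r'}\times L^{r'}$.*

*Then there are a harmonic function $h\in W^1_r$ and a number $c$, depending linearly and continuously on $(u,p,\mathcal F)$ and not on $\epsilon$, with the following properties. Set*
$$z:=d\nabla h,\qquad\mathsf X:=\|u\|_{1,r}+\|p\|_r,\qquad\Lambda:=\|u\|_{1,2}+\|p\|_2+\|h\|_{1,2}+|c| .$$
*Then $z\in\mathring W^1_r$, $\|\nabla z\|_r\le C\|\nabla h\|_r$, and*

$$\|h\|_{1,r}+\|z\|_{1,r}\le C(\mathsf X+\|\mathcal F\|)+C_*\Lambda,\tag{6.1}$$

$$\|\nabla(u+z)-N\otimes\nabla h\|_r+\|p+2\nabla d\cdot\nabla h\|_r\le C(\|\mathcal F\|+\epsilon\mathsf X)+C_*\Lambda.\tag{6.2}$$

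*If $t=s$, then also $\Lambda\le C_*(\|u\|_{1,2}+\|p\|_2+\|\mathcal F\|)$.*

*Proof.* We proceed in three steps.

$\boxed1$ *Definition of $h$.* The residual $\mathcal R(v):=\mathcal S(u,p)(v,0)-\mathcal F(v,0)$ vanishes on $V_{r'}$. By Lemma 4.3, $v-(v\cdot N)N\in V_{r'}$ for all $v\in W^1_{r'}$. Hence
$$\mathcal R(v)=\mathcal R((v\cdot N)N).$$
Let $c:=\mathcal R(N)$, and let $h\in W^1_2$ be the solution with zero mean of

$$2\int_\Omega\nabla h\cdot\nabla\varphi=\mathcal R(\varphi N)-c\operatorname{avg}_\Gamma\varphi\qquad\forall\varphi\in W^1_2.\tag{6.3}$$

The right side vanishes for $\varphi\in C_c^\infty(\Omega)$, so $h$ is harmonic. By (4.6), the right side is bounded by $(C\mathsf X+C\|\mathcal F\|+C_*|c|)\|\varphi\|_{1,r'}$. Proposition 5.1(ii) and (2.4) give the bound for $h$ in (6.1). Together with the energy estimate, they also give continuous dependence. By density, (6.3) holds for $\varphi\in W^1_{r'}$.

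If $t=s$, then $N$ multiplies $W^1_2$, and the energy estimate for (6.3) gives the last assertion.

The interior estimate $d|\nabla^2h|(x)\le C\operatorname{avg}_{B(x,d(x)/2)}|\nabla h|$ and the maximal theorem yield $\|\nabla z\|_r\le C\|\nabla h\|_r$, and likewise in $L^2$. Since $z/d\in L^r$, the trace of $z$ vanishes. With (2.4), this completes the proof of (6.1).

$\boxed2$ *Two identities.* Taking $\varphi=v\cdot N$ in (6.3) gives

$$\mathcal R(v)=2\int_\Omega(N\otimes\nabla h):\nabla v+2\int_\Omega v\cdot(\nabla N\,\nabla h)+c\operatorname{avg}_\Gamma(v\cdot N).\tag{6.4}$$

Set $P:=\nabla d\otimes\nabla h-\nabla z$ and $\pi:=-2\nabla d\cdot\nabla h$. Since $\nabla z=\nabla h\otimes\nabla d+d\nabla^2h$, the symmetric part of $P$ is $-d\nabla^2h$, and $\operatorname{tr}P=0$.

Because $z$ has zero trace, $\int\nabla z^\top:\nabla v=\int\operatorname{div}z\operatorname{div}v$ for all $v\in W^1_{r'}$. As $\operatorname{div}z=\nabla d\cdot\nabla h$, this identity can be written

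$$\int_\Omega2P:Dv-\pi\operatorname{div}v+q\operatorname{tr}P=2\int_\Omega(\nabla d\otimes\nabla h):\nabla v.\tag{6.5}$$

$\boxed3$ *Subtraction.* Take $y$ from Lemma 4.4(ii), and set
$$E_1:=\nabla y-\nabla d\otimes\nabla h,\qquad E_2:=(N-\nabla d)\otimes\nabla h.$$
Outside $\Omega_\tau$ we have $|\nabla h|\le C_*\Lambda$, because $h$ is harmonic. Hence (4.4) and Lemma 4.4 give
$$\|E_1\|_r+\|E_2\|_r\le C\epsilon\|h\|_{1,r}+C_*\Lambda .$$

Let $\tilde u:=u+z-y$ and $\tilde p:=p-\pi$. Since $\nabla(y-z)=P+E_1$, identities (6.4) and (6.5) show that, for all $(v,q)\in W^1_{r'}\times L^{r'}$,

$$\begin{aligned}\mathcal S(\tilde u,\tilde p)(v,q)={}&\mathcal F(v,q)+\int_\Omega\big(2E_2:\nabla v-2E_1:Dv-q\operatorname{tr}E_1\big)\\&+2\int_\Omega v\cdot(\nabla N\,\nabla h)+c\operatorname{avg}_\Gamma(v\cdot N).\end{aligned}$$

By (4.6) with $m=r'$, the term containing $\nabla N$ is at most $C\epsilon\|\nabla h\|_r\|v\|_{1,r'}$. Moreover, $\|\nabla\tilde u\|_2+\|\tilde p\|_2\le C_*\Lambda$. Proposition 5.1(i) therefore yields
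$$\|\nabla\tilde u\|_r+\|\tilde p\|_r\le C\|\mathcal F\|+C\epsilon\|h\|_{1,r}+C_*\Lambda .$$
Finally, $\nabla(u+z)-N\otimes\nabla h=\nabla\tilde u+E_1-E_2$, so (6.2) follows from (6.1). ∎

### 6.2. The a priori estimate

Step 2 of the next proof is a form of Kato's (diamagnetic) inequality. It is what allows $K$ to be large.

**Proposition 6.2 (uniform a priori estimate).** *Let $t=s$, and let $\epsilon=\epsilon(n,s,L,K)$ be small enough. Then*
$$\|(u,p)\|_{X_r}\le C_*\|\mathcal S(u,p)\|_{X_{r'}^*}\qquad\text{for all }(u,p)\in X_r,\ 2\le r\le s.$$

*Proof.* Let $\mathcal F$ be a norm-preserving extension of the restriction of $\mathcal S(u,p)$ to $V_{r'}\times L^{r'}$. Apply Proposition 6.1, and write

$$\mathsf Y:=\|\mathcal F\|+\epsilon\mathsf X+C_*\Lambda,\qquad\bar u:=u+z\in V_r,\qquad\nabla\bar u=N\otimes\nabla h+G .$$

The constant $C_*$ in $\mathsf Y$ may grow from line to line. By (6.1), (6.2) and (2.4),

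$$\|G\|_r+\epsilon\|\bar u\|_{1,r}+C_*\|\bar u\|_r\le C\mathsf Y.\tag{6.6}$$

$\boxed1$ *The normal part.* Let $a:=\bar u\cdot N$ and $w:=\bar u-aN$. Outside $\Omega_\tau$ we have $|\nabla h|\le C_*\Lambda$ and $|\nabla N|\le C_*$. By (6.6), the functions $\nabla h$, $\nabla a$, $\nabla w$ and $|\bar u||\nabla N|$ are then bounded by $C\mathsf Y$ in $L^r(\Omega\setminus\Omega_\tau)$.

Lemma 4.2 gives $a\in\mathring W^1_r$. Together with (4.4), it also gives

$$\|a\nabla N\|_{L^r(\Omega_\tau)}\le\epsilon\|a/d\|_r\le C\epsilon\|\bar u\|_{1,r}\le C\mathsf Y.\tag{6.7}$$

$\boxed2$ *The length of the tangential part.* In $\Omega_\tau$ we have $w\cdot N=0$ and
$$\nabla w=N\otimes\nabla(h-a)+G-a\nabla N .$$
The first term drops out of $|w|\nabla|w|=(\nabla w)^\top w$. Thus $|\nabla|w||\le|G|+|a||\nabla N|$ a.e. in $\Omega_\tau$, and consequently $\||w|\|_{1,r}\le C\mathsf Y$. Applying (4.7) to the scalar function $|w|$ and adding (6.7), we get

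$$\||\bar u|\nabla N\|_r\le C\mathsf Y.\tag{6.8}$$

$\boxed3$ *The harmonic function.* In $\Omega_\tau$ we have $\nabla a-\nabla h=G^\top N+(\nabla N)^\top\bar u$. Hence $\|\nabla(a-h)\|_r\le C\mathsf Y$ by (6.8). Since $h$ is harmonic,
$$\int_\Omega\nabla a\cdot\nabla\varphi=\int_\Omega\nabla(a-h)\cdot\nabla\varphi\qquad\forall\varphi\in\mathring W^1_2.$$
Lemma 4.2 gives $\|\nabla a\|_2\le C_*\Lambda$, so Proposition 5.1(ii) yields $\|\nabla a\|_r\le C\mathsf Y$. Therefore $\|\nabla h\|_r+\|\nabla z\|_r\le C\mathsf Y$.

$\boxed4$ *Absorption.* From (6.2) and (2.4) we now obtain
$$\mathsf X\le C\|\mathcal F\|+C\epsilon\mathsf X+C_*\Lambda .$$
The constant $C$ does not depend on $\epsilon$ or $\Omega$, so we can fix $\epsilon$ with $C\epsilon\le\frac12$. The last assertion of Proposition 6.1 and Proposition 3.1 give $\Lambda\le C_*\|\mathcal F\|$. Finally, $\|\mathcal F\|\le C_*\|\mathcal S(u,p)\|_{X_{r'}^*}$ by §3. ∎

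### 6.3. Proof of Theorem 1.1

Take $t=s$, fix $\epsilon$ as in Proposition 6.2, and take the corresponding $\delta$.

Consider the map $(v,q)\mapsto(v-(v\cdot N)N,\,q-\operatorname{avg}_\Omega q)$. By (4.7), it is bounded from $W^1_m\times L^m$ to $V_m\times L^m_0$ for $s'\le m\le s$. To obtain a projection, we replace $v\cdot N$ by the Whitney extension $\mathcal E(v\cdot N)$ of its trace, which vanishes when $v\in V_m$. We then subtract the $L^2$ projection onto $Z$. This defines a bounded projection of $W^1_m\times L^m$ onto $X_m$, given by the same formula for every $m$.

Consequently, $X_s$ is dense in each $X_m$, and the complexified spaces $X_m$ and $X_{m'}^*$ form complex interpolation scales. Šneĭberg's theorem [18] states that, for an operator bounded between two such scales, the interior parameters at which it is invertible form an open set.

Let $r_*$ be the supremum of the well-posed exponents in $[2,s]$, and choose well-posed exponents $r_j\le r_*$ tending to $r_*$. Given $\mathcal F\in X_{r_*'}^*$, its solution in $X_2$ belongs to every $X_{r_j}$. By Proposition 6.2, its norms in these spaces are uniformly bounded. It therefore lies in $X_{r_*}$, and it satisfies the equation on $X_{r_*'}$ by density.

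Thus $r_*$ is a well-posed exponent, and Šneĭberg's theorem forces $r_*=s$. By (3.1), the problem is also well-posed for $s'$. The two inverses agree on $X_{s'}^*$, so interpolation covers all $r\in[s',s]$. ∎

## 7. Necessity of the Multiplier Condition

In §§7.1–7.2 we assume $\operatorname{osc}(\nu)=0$ and $\nu\in\mathcal M_t$. The preceding results are then available for every $\epsilon>0$, and $d|\nabla N|\to0$ uniformly as $d\to0$. Unless quoted from (6.2), constants $C$ may now depend on $\Omega$.

### 7.1. An adapted frame

We obtain a frame by parallel transport along vertical lines, as in the axial gauge of gauge theory.

**Lemma 7.1 (frame).** *Each point of $\Gamma$ has a cylinder $Q_{R_1}$ on which $|N|=1$ and on which $N^\perp$ has a smooth orthonormal basis $e_1,\dots,e_{n-1}$ with the following properties.*

(i) *$\sup_{Q_R}d|\nabla e_a|\to0$ as $R\to0$.*

(ii) *For every $\theta>0$ there are $R_\theta>0$ and $C_\theta$ such that*
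$$\|(\nabla e_a)^\top u\|_{L^s(Q_{R_\theta})}\le\theta\|\nabla u\|_s+C_\theta\|u\|_s\qquad\forall u\in V_s .$$

*Proof.* Choose a smooth orthonormal basis of $N^\perp$ on the closed top disc of a small cylinder $Q_{R_1}$. Extend it downwards by the linear equation
$$\partial_ne_a=-(\partial_nN\cdot e_a)N,$$
which preserves orthonormality and orthogonality to $N$. With $A^j_{ab}:=\partial_je_a\cdot e_b$, we have

$$\partial_je_a=\sum_bA^j_{ab}e_b-(\partial_jN\cdot e_a)N,$$

$$\partial_nA^j_{ab}=(\partial_jN\cdot e_a)(\partial_nN\cdot e_b)-(\partial_nN\cdot e_a)(\partial_jN\cdot e_b).$$

Thus $\partial_nA^j_{ab}=o(\ell^{-2})$ uniformly as $\ell\to0$. Integrating from the top gives $A^j_{ab}=o(\ell^{-1})$, which proves (i).

For (ii), suppose first that $u\in V_s$ vanishes outside $Q_{2R}$. Let $Y:=\sum_bA^j_{ab}(u\cdot e_b)$, so that $u\cdot\partial_je_a=Y-(\partial_jN\cdot e_a)(u\cdot N)$. The derivatives of $N$ are orthogonal to $N$, and therefore

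$$\begin{aligned}\partial_nY={}&(\partial_jN\cdot e_a)(\partial_nN\cdot u)-(\partial_nN\cdot e_a)(\partial_jN\cdot u)\\&+\sum_bA^j_{ab}\big(\partial_nu\cdot e_b-(\partial_nN\cdot e_b)(u\cdot N)\big).\end{aligned}$$

It follows that, as $R\to0$,
$$\ell|\partial_nY|+|\nabla N||u\cdot N|\le o(1)\big(|\nabla u|+|(\nabla N)^\top u|+|u\cdot N|/d\big).$$
By (2.5) and Lemma 4.2, $\|u\cdot\partial_je_a\|_{L^s(Q_{2R})}\le o(1)\|u\|_{W^1_s}$. For general $u$, apply this to $\zeta u$, where the cutoff function $\zeta$ equals $1$ on $Q_R$. ∎

### 7.2. Proof of Theorem 1.2

Theorem 1.1 gives (3)⇒(2), and (2)⇒(1) is trivial. Assume (1), and fix a point of $\Gamma$.

By Lemma 7.1(ii), for small $R$ the operator
$$\mathcal P_R:V_s\to W^1_s(Q_R)^{n-1},\qquad\mathcal P_Ru:=(u\cdot e_a)_a,$$
is bounded. We equip the target with the norm
$$\|\varphi\|_{(R)}:=\|\nabla\varphi\|_{L^s(Q_R)}+R^{-1}\|\varphi\|_{L^s(Q_R)}.$$
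We shall construct bounded linear operators $\mathcal T_R$ such that $\|\mathcal P_R\mathcal T_R-I\|\to0$ as $R\to0$.

$\boxed1$ *Construction.* Let $\|\varphi\|_{(R)}=1$. Extend $\varphi$ linearly to $\Omega$ so that it vanishes outside $Q_{2R}$ and $\|\nabla\varphi\|_s\le C$. Put $w:=\sum_aJ_{e_a}\varphi_a$. Lemmas 4.4(i) and 7.1(i), together with Hölder's inequality, give

$$\Big\|\nabla w-\sum_ae_a\otimes\nabla\varphi_a\Big\|_s=o(1),\qquad\|w\|_{W^1_m}\le CR^{n/m-n/s}\quad(m\le s).\tag{7.1}$$

Let $(u,p)\in X_s$ solve $\mathcal S(u,p)=\mathcal S(w,0)$ on $X_{s'}$. The problem is well-posed for $s$, $2$ and $s'$, so

$$\|(u,p)\|_{X_m}\le CR^{n/m-n/s}\qquad\text{for }m\in\{s',2,s\}.\tag{7.2}$$

On $V_{s'}\times L^{s'}$ we have $\mathcal S(u-w,p)=\mathcal F$, where $\mathcal F(v,q):=-(\operatorname{avg}_\Omega q)\int_\Omega\operatorname{div}w$. Let $h,c,z$ be given by Proposition 6.1 for $(u-w,p,\mathcal F)$ and $r=s$. Define
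$$\mathcal T_R\varphi:=\bar u:=u+z\in V_s.$$

$\boxed2$ *The gradient of the error.* Consider any sequence of radii $R\to0$ and of normalized functions $\varphi$. By (7.1) and (7.2), the triple $(u,w,p)$ tends to zero weakly for the exponent $s$ and strongly for the exponent $2$. Also $\mathcal F\to0$.

By continuous dependence, $c\to0$, and $h$ and $z$ tend weakly to zero in $W^1_s$. Since $h$ is harmonic, it tends to zero locally uniformly together with its gradient. As $s>2$, it follows that $h\to0$ in $W^1_2$.

Thus $\Lambda\to0$ and $\lambda\|u-w\|_s\to0$ for each fixed $\epsilon$. Passing to the limit in (6.2), and then letting $\epsilon\to0$, we find
$$\|\nabla(\bar u-w)-N\otimes\nabla h\|_s\to0 .$$
Since $e_a\cdot N=0$, this and (7.1) give $(\nabla\bar u)^\top e_a-\nabla\varphi_a\to0$ in $L^s(Q_{R_1})$.

The fields $\bar u$ are bounded in $V_s$ and tend to zero in $L^s$. By Lemma 7.1(ii), the errors $\psi_a:=\bar u\cdot e_a-\varphi_a$ therefore satisfy

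$$\|\nabla\psi\|_{L^s(Q_{MR})}\to0\qquad\text{for every fixed }M\ge4.\tag{7.3}$$

$\boxed3$ *The mean of the error.* Let $\Sigma$ be the part of the graph lying over $\{MR/2<|x'|<MR\}$. There $\varphi=0$ and $z=0$, so $|\psi|\le|u|$ on $\Sigma$. Since $s'<n$, the trace maps $W^1_{s'}$ into $L^{(n-1)s'/(n-s')}(\Gamma)$. Hence (7.2) gives
$$\operatorname{avg}_\Sigma|\psi|\le C(MR)^{1-n/s'}\|u\|_{W^1_{s'}}\le CM^{1-n/s'}R^{1-n/s}.$$
Poincaré's inequality on $Q_{MR}$, with the mean taken over $\Sigma$, now yields
$$R^{-1}\|\psi\|_{L^s(Q_R)}\le CM\|\nabla\psi\|_{L^s(Q_{MR})}+CM^{1-n/s'} .$$
Let first $R\to0$ and then $M\to\infty$. By (7.3), $\|\psi\|_{(R)}\to0$. This proves that $\|\mathcal P_R\mathcal T_R-I\|\to0$.

$\boxed4$ *Conclusion.* Fix $R$ so small that $\mathcal P_R\mathcal T_R$ is invertible. Then $\mathcal P_R$ is onto. Given a scalar $\varphi\in W^1_s(\Omega)$ and an index $a$, choose $u\in V_s$ with $u\cdot e_b=\delta_{ab}\varphi$ in $Q_R$. By Lemma 4.2,
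$$\varphi\,(\partial_jN\cdot e_a)=\partial_jN\cdot u\in L^s(Q_R).$$
Hence $\varphi\nabla N\in L^s(Q_R)$. Covering $\Gamma$ by finitely many cylinders, we conclude that $\varphi N\in W^1_s(\Omega)$. Its trace is $-\varphi\nu$ by Lemma 4.3, and so $\nu\in\mathcal M_s$. ∎

### 7.3. Sobolev and Hölder domains

The following construction adapts the lacunary examples of Filonov [12] and Costabel [11].

**Lemma 7.2 (a uniformly rough domain).** *For each $\alpha\in(0,1)$ there is a bounded $C^{1,\alpha}$ domain such that $V_r=(\mathring W^1_r)^n$ and $\nu\notin W^{1-1/r}_r(\Gamma)$ whenever $\alpha\le1-1/r$.*

*Proof.* Let $i(k)\in\{1,\dots,n\}$ be congruent to $k$ modulo $n$. Define
$$\Psi(x):=|x|^2-1+\sum_{k\ge1}b^{-k(1+\alpha)}\sin(b^kx_{i(k)}),\qquad\Omega:=\{\Psi<0\}.$$
The sum belongs to $C^{1,\alpha}$, and it is small in $C^1$ when $b$ is large. Thus $\Omega$ is a star-shaped $C^{1,\alpha}$ domain.

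Let $\xi$ be a unit tangent vector at $x\in\Gamma$, and choose $i$ with $|\xi_i|\ge n^{-1/2}$. Follow a $C^1$ curve on $\Gamma$ which leaves $x$ in the direction $\xi$. For large $k$ with $i(k)=i$, the phase $b^ky_i$ runs through a full period within distance $4\pi\sqrt n\,b^{-k}$ of $x$. Hence there is $y^k\in\Gamma$ within this distance such that $|\cos(b^ky^k_i)-\cos(b^kx_i)|\ge1$.

Since $\xi\cdot\nabla\Psi(x)=0$, we obtain

$$|\xi\cdot\nabla\Psi(y^k)|\ge\frac{b^{-k\alpha}}{\sqrt n}-C(n)\Big(b^{-k}\sum_{0\le j<k}b^{j(1-\alpha)}+\sum_{j>k}b^{-j\alpha}\Big)\ge\frac{b^{-k\alpha}}{2\sqrt n},$$

provided $b=b(n,\alpha)$ is large. By Hölder continuity, $|\xi\cdot\nu|\ge cb^{-k\alpha}$ on $\Gamma(y^k,cb^{-k})$ for some $c>0$. These sets shrink to $x$, and each contributes at least $c'b^{k(r-1-\alpha r)}\ge c'>0$ to the integral

$$\int_\Gamma\frac{|\xi\cdot\nu(y)|^r}{|x-y|^{n+r-2}}\,dy.\tag{7.4}$$

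So (7.4) diverges for every $x\in\Gamma$ and every tangent vector $\xi\ne0$ at $x$. Since $|\xi\cdot\nu(y)|\le|\xi||\nu(y)-\nu(x)|$, we get $[\nu]_r=\infty$.

If $v\in V_r$, then $|v(x)\cdot\nu(y)|\le|v(x)-v(y)|$. Thus (7.4) with $\xi=v(x)$ is finite for a.e. $x$, and therefore $v=0$ on $\Gamma$. ∎

*Proof of Corollary 1.3.* Let
$$\mathcal D_r\nu(x):=\Big(\int_\Gamma|\nu(x)-\nu(y)|^r|x-y|^{2-n-r}\,dy\Big)^{1/r}.$$
The quantities $[\varphi\nu]_r$ and $\|\varphi\,\mathcal D_r\nu\|_{L^r(\Gamma)}$ differ by at most $[\varphi]_r$. This has two standard consequences.

- If $\Omega$ is $C^{1,\alpha}$ with $\alpha>1-1/r$, then $\mathcal D_r\nu$ is bounded, so $\nu\in\mathcal M_r$.
- If $r>n$, every $\varphi$ is bounded, so $\nu\in\mathcal M_r$ if and only if $[\nu]_r<\infty$.

Moreover, a Lipschitz domain is of class $W^{2-1/r}_r$ exactly when $[\nu]_r<\infty$, because $\nu$ and $\nabla\omega$ are bi-Lipschitz functions of each other.

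If $[\nu]_r<\infty$ for some $r\ge n$, then
$$\operatorname{avg}_{x,y\in\Gamma(x_0,\rho)}|\nu(x)-\nu(y)|^r\le C\rho^{r-n}\int_{\Gamma(x_0,\rho)}(\mathcal D_r\nu)^r\to0$$
uniformly in $x_0$. Thus $\operatorname{osc}(\nu)=0$, and (i) follows from Theorem 1.1.

In (ii) we again have $\operatorname{osc}(\nu)=0$, and $\mathcal E\nu\in W^1_n\cap L^\infty$. By the Hölder and Sobolev inequalities, $\mathcal E\nu$ multiplies $W^1_s(\Omega)$ for every $s<n$. Hence $\nu\in\mathcal M_s$ for these $s$.

In (iii), choose $t\in(s',s]$ with $1-1/t<\alpha$ and apply Theorem 1.2.

For (iv), take the domain of Lemma 7.2. On it, $\nu\in\mathcal M_s$ if and only if $\alpha>1-1/s$. Part (iii) settles the case $\alpha>1/s$. If $\alpha\le1/s$, both $V_s$ and $V_{s'}$ consist of the fields with zero trace. The problem is then the Dirichlet problem, which is well-posed for all $1<r<\infty$ on bounded $C^1$ domains [13]. The statement for $\alpha=1/2$ follows with (3.1). ∎

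**Remark 7.3 (large multiplier norms).** Localization does not make the multiplier norm small, even on $C^1$ domains. Let $2<s<n$, and let $\Gamma$ be smooth except at one point, near which
$$\omega(x')=a|x'|^{3-1/s}\sin(1/|x'|),\qquad a>0.$$
The normal oscillates with amplitude $a|x'|^{1-1/s}$ and wavelength $|x'|^2$. Splitting the integral for $\mathcal D_s\nu$ at the distances $|x'|^2$ and $|x'|$ gives $\mathcal D_s\nu\approx a|x'|^{1/s-1}$ near the origin.

The fractional Hardy inequality then shows that $\nu\in\mathcal M_s$, so Theorem 1.1 applies for every $a$. On the other hand, testing with cutoff functions shows that the multiplier norm is at least a fixed multiple of $a$ in every neighborhood of the origin. For large $a$, the smallness assumption of [6] therefore fails.

## 8. Non-homogeneous Data and Friction

**Theorem 8.1 (the full problem).** *Assume the hypotheses of Theorem 1.1, and let $s'\le r\le s$. Let $0\le\beta\in L^\varkappa(\Gamma)$ with $\varkappa>(n-1)\max\{1,s/n\}$. Let $\phi\in W^{1-1/r}_r(\Gamma)$ and $\mathcal F\in(V_{r'}\times L^{r'})^*$ satisfy $\mathcal F(0,1)=\int_\Gamma\phi$. If $\beta\equiv0$, assume also that $\mathcal F(z,0)=0$ for all $z\in Z$.*

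*Then there is $(u,p)\in W^1_r\times L^r_0$ with $u\cdot\nu=\phi$ and*
$$\mathcal S(u,p)(v,q)+\int_\Gamma\beta\,u\cdot v=\mathcal F(v,q)\qquad\forall(v,q)\in V_{r'}\times L^{r'} .$$
*The solution is unique, modulo $Z$ if $\beta\equiv0$, and it depends continuously on $(\mathcal F,\phi)$.*

*Proof.* The compact trace embeddings and Hölder's inequality show that the friction term defines a compact operator from $W^1_r$ to $(W^1_{r'})^*$.

By Lemma 4.3, the field $-(\mathcal E\phi)N$ belongs to $W^1_r$ and has trace $\phi\nu$. Subtracting it reduces the problem to $\phi=0$ and $\mathcal F(0,1)=0$. If $\beta\equiv0$, Theorem 1.1 now applies.

Let $\beta\not\equiv0$. By duality we may assume $r\ge2$. By Theorem 1.1, the operator $\mathcal S:V_r\times L^r_0\to(V_{r'}\times L^{r'}_0)^*$ is Fredholm of index zero, and adding the friction term does not change the index.

Testing an element $(u,p)$ of the kernel with itself gives $Du=0$ and $\beta|u|^2=0$. A nonzero rigid motion vanishes at most on an affine subspace of codimension two, so $u=0$. Then $p=0$ by Proposition 3.1. The operator is therefore an isomorphism. ∎

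## References

[1] P. Acevedo Tapia, C. Amrouche, C. Conca, A. Ghosh, *Stokes and Navier–Stokes equations with Navier boundary conditions*, J. Differential Equations 285 (2021).

[2] E. Acerbi, G. Mingione, *Gradient estimates for a class of parabolic systems*, Duke Math. J. 136 (2007).

[3] S. Agmon, A. Douglis, L. Nirenberg, *Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II*, Comm. Pure Appl. Math. 17 (1964).

[4] C. Amrouche, A. Rejaiba, *$L^p$-theory for Stokes and Navier–Stokes equations with Navier boundary condition*, J. Differential Equations 256 (2014).

[5] H. Antil, R. H. Nochetto, P. Sodré, *The Stokes problem with Navier slip boundary condition: Minimal fractional Sobolev regularity of the domain*, arXiv:1512.07936.

[6] D. Breit, S. Schwarzacher, *The Stokes problem with Navier boundary conditions in irregular domains*, arXiv:2502.06433.

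[7] S.-S. Byun, L. Wang, *Elliptic equations with BMO coefficients in Reifenberg domains*, Comm. Pure Appl. Math. 57 (2004).

[8] L. A. Caffarelli, I. Peral, *On $W^{1,p}$ estimates for elliptic equations in divergence form*, Comm. Pure Appl. Math. 51 (1998).

[9] F. Chiarenza, M. Frasca, *A remark on a paper by C. Fefferman*, Proc. Amer. Math. Soc. 108 (1990).

[10] J. Choi, H. Dong, D. Kim, *Conormal derivative problems for stationary Stokes system in Sobolev spaces*, arXiv:1708.05497.

[11] M. Costabel, *On the limit Sobolev regularity for Dirichlet and Neumann problems on Lipschitz domains*, arXiv:1711.07179.

[12] N. Filonov, *Principal singularities of the magnetic field component in resonators with a boundary of a given class of smoothness*, Algebra i Analiz 9 (1997).

[13] G. P. Galdi, C. G. Simader, H. Sohr, *On the Stokes problem in Lipschitz domains*, Ann. Mat. Pura Appl. 167 (1994).

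[14] V. Mácha, S. Schwarzacher, *Global continuity and BMO estimates for non-Newtonian fluids with perfect slip boundary conditions*, arXiv:1710.09426.

[15] V. Maz'ya, M. Mitrea, T. Shaposhnikova, *The Dirichlet problem in Lipschitz domains for higher order elliptic systems with rough coefficients*, J. Anal. Math. 110 (2010).

[16] V. Maz'ya, T. Shaposhnikova, *Theory of Sobolev Multipliers*, Springer, 2009.

[17] J. A. Nitsche, *On Korn's second inequality*, RAIRO Anal. Numér. 15 (1981).

[18] I. Ya. Šneĭberg, *Spectral properties of linear operators in interpolation families of Banach spaces*, Mat. Issled. 9 (1974).
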